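\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rema}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\it Proof.}\hspace{2ex}}
\newcommand{\epf}{\hspace*{\fill}\rule{1ex}{1.4ex}\par\medskip}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\BY}{\mathbb{Y}}
\newcommand{\CV}{\mathcal{C}_{V^L\otimes V^R}}
\newcommand{\bt}{\boxtimes}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\half}{\tfrac12}

\title{\bf Full field algebras, counits and Frobenius algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kong's theorem that conformal full field algebras
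over $V^L\otimes V^R$ with a nondegenerate invariant bilinear form are the
same as commutative Frobenius algebras with trivial twist in the category of
$V^L\otimes V^R$-modules. The form is expressed through the counit by a closed
formula. Its symmetry and its invariance both come from one identity, obtained
by turning a three-point function through the angle $\pi$. The proof needs no
contragredient intertwining operators, fusing matrices or explicit duality
maps.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Conformal full field algebras were defined by Huang and Kong \cite{HK2} as an
algebraic model for genus-zero conformal field theories having both a chiral
and an antichiral part. The correlation functions of such an algebra describe
spheres with one outgoing puncture. A nondegenerate invariant bilinear form
allows any number of outgoing punctures. Kong proved in
\cite[Theorem 4.15]{K} that this whole structure is the same as a commutative
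Frobenius algebra with trivial twist in a braided tensor category. The purpose
of this work is to give a simpler proof of that theorem, under the same
hypotheses.

The category in question comes from the tensor product theory of Huang and
Lepowsky \cite{HL}\cite{H1}\cite{H2}. We need the following part of a theorem
of Huang \cite{H3}.

\begin{thm}\label{huang}
Let $U$ be a simple vertex operator algebra such that
\begin{enumerate}
\item $U_{(0)}=\C\one$, $U_{(n)}=0$ for $n<0$, and $U'\cong U$ as $U$-modules;
\item all $\N$-gradable weak $U$-modules are completely reducible;
\item $U$ is $C_2$-cofinite.
\end{enumerate}
Then the category $\mathcal{C}_U$ of $U$-modules is a rigid braided tensor
category whose objects have finite length.
\end{thm}

\begin{ass}{\rm
Throughout, $V^L$ and $V^R$ satisfy the hypotheses of Theorem \ref{huang}. The
vertex operator algebra $V=V^L\otimes V^R$ then satisfies them too (see
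\cite{FHL}\cite{DMZ}).}
\end{ass}

Kong regards a bilinear form on a full field algebra $F$ as a map $F\to F'$.
To express invariance in the category, he introduces modified contragredient
intertwining operators and builds duality maps adapted to them. He verifies
the rigidity axioms for these maps with fusing matrices, and then computes the
modified operators as graphs.

We work instead with the counit $\epsilon:F\to V$, which makes sense on both
sides of the correspondence without any duality. Let $\lambda(u)$ be the
coefficient of the vacuum in $\epsilon(u)$. The form attached to $\epsilon$ is
\[
(u,w)=\lambda\big(\BY(e^{L(1)}u,1)\,e^{-L(1)}w\big),
\]
where $\BY$ is the full vertex operator. Its invariance expresses the fact
that the three-point function at $1,\half,0$ is unchanged by the half-turn
about $\half$. Its radical is the largest submodule on which the pairing
``multiply, then apply $\epsilon$'' vanishes. So the analytic and the
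categorical notions of nondegeneracy agree, whichever duals are chosen.

Apart from standard facts on intertwining operators and tensor products,
recalled in Section 1, we quote two results. They are Theorem \ref{huang} and
the description of full field algebras by one intertwining operator given in
\cite{HK2} (Theorem \ref{hk} below). Both are also taken as known in \cite{K}.
No result proved in \cite{K} is used. The operadic formulations and the
diagonal construction in \cite{K} are separate results, which we do not
discuss.

Several ingredients have precedents. Theorem \ref{alg} is from
\cite[Section 3]{K}, and our direct argument for it follows the pattern of
\cite{HK1} and \cite{HKL}. Li \cite{L} showed that an invariant form on a
vertex operator algebra amounts to a linear functional. Moriwaki
\cite[Propositions 3.2 and 3.3]{M} extended this to full vertex operator
algebras, after extending to them the dual modules of \cite{FHL}. Theorem
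\ref{forms} is a version of their result, and the closest later work to ours
is \cite{M}. The interplay of permutations with M\"obius transformations is
the familiar crossing symmetry, which is also central to \cite{M}. Lemma
\ref{frob} is well known; see Fuchs and Stigner \cite[Proposition 8]{FS}.
Testing nondegeneracy on subobjects is an idea found in Kirillov and Ostrik
\cite{KO}. The relation between contragredient modules and categorical duality
is now understood in general \cite{ALSW}. What we add is the half-turn
argument and the reduction of Kong's theorem to it. These make it unnecessary
either to construct a dual module over $F$ or to compare contragredients with
categorical duals.

The paper is arranged as follows. Section 1 treats algebras without forms. In
Section 2, we classify invariant bilinear forms by counits. In Section 3, we
compare the two notions of nondegeneracy and prove Kong's theorem.

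Convention of notations: $L^L(n)$ and $L^R(n)$ are the Virasoro operators of
$V^L$ and $V^R$, and $L(n)=L^L(n)+L^R(n)$. The symbol $L^\bullet(n)$ stands
for either one of $L^L(n)$, $L^R(n)$. Identity maps are denoted by $I$. For a
module $W$, we write $W'$ for the graded dual, $\overline{W}$ for the
algebraic completion and $P_h$ for the projection onto $L(0)$-weight $h$. An
operator is applied to an element of $\overline{W}$ by summing over
homogeneous components.

\section{Commutative associative algebras in $\CV$}

In this section, we recall the facts that we need and identify conformal full
field algebras over $V$ with commutative algebras having trivial twist.

\subsection{The category $\CV$}

Each $V$-module is a finite direct sum of modules $W^L\otimes W^R$.
Accordingly, each intertwining operator $\Y$ for $V$ is a finite sum of
operators $\Y^L\otimes\Y^R$ \cite{FHL}\cite{DMZ}. Using a variable $x$ in the
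left factors and a variable $\bar x$ in the right factors, we get a series
$\Y(u;x,\bar x)$ with $\Y(u;x,x)=\Y(u,x)$. The following formulas are standard
\cite{FHL}:
\begin{gather}
\partial_x\Y(u;x,\bar x)=\Y(L^L(-1)u;x,\bar x)=[L^L(-1),\Y(u;x,\bar x)],
\label{der}\\
y^{L^L(0)}\bar y^{L^R(0)}\,\Y(u;x,\bar x)\,y^{-L^L(0)}\bar y^{-L^R(0)}
=\Y(y^{L^L(0)}\bar y^{L^R(0)}u;\,yx,\bar y\bar x),\label{scale}\\
[L^\bullet(0)-L^\bullet(1),\Y(u,1)]=-\Y\big((L^\bullet(0)+L^\bullet(1))u,1\big),
\label{ward}\\
e^{tL(1)}\Y(u,x)e^{-tL(1)}
=\Y\Big(e^{t(1-tx)L(1)}(1-tx)^{-2L(0)}u,\frac{x}{1-tx}\Big).\label{conj}
\end{gather}
Formula (\ref{der}) also holds for $\bar x$ and $L^R(-1)$. Formula
(\ref{ward}) is the difference of the commutator formulas for $L^\bullet(0)$
and $L^\bullet(1)$, and (\ref{conj}) is an identity of power series in $t$. By
(\ref{scale}), $\Y$ is determined by $\Y(\cdot,1)$.

The tensor structure has the following description
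\cite{HL}\cite{H1}\cite{H2} (see also \cite[Section 3]{CKM}).
\begin{enumerate}
\item[(a)] There are intertwining operators $\Y_\bt$ of type
$\binom{A\bt B}{A\ B}$, natural in $A$ and $B$. The map $f\mapsto f\circ\Y_\bt$
is a bijection from $\Hom_V(A\bt B,C)$ to the intertwining operators of type
$\binom{C}{A\,B}$.
\item[(b)] The unit isomorphisms send $\Y_\bt(v,x)w$ to $Y_W(v,x)w$ and
$\Y_\bt(w,x)v$ to $e^{xL(-1)}Y_W(v,-x)w$, for $v\in V$ and $w\in W$.
\item[(c)] Products and iterates of two intertwining operators converge
absolutely, for $|z_1|>|z_2|>|z_1-z_2|>0$, to multivalued analytic functions
which may be differentiated termwise. This applies to $V^L$ and $V^R$ as well
as to $V$.
\item[(d)] Fix real numbers $r_1>r_2>r_1-r_2>0$. The homogeneous components of
the elements $\Y_\bt(a,r_1)\Y_\bt(b,r_2)c$ span $A\bt(B\bt C)$. The
associativity isomorphism $\mathcal{A}$ sends such an element to
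$\Y_\bt(\Y_\bt(a,r_1-r_2)b,r_2)c$.
\end{enumerate}
As in \cite{K}, the braiding $\mathcal{R}_{+-}$ on $\CV$ is the tensor product
of the braiding for $V^L$ and the inverse braiding for $V^R$. Written out,
this definition and that of the twist are
\begin{equation}\label{braid}
\mathcal{R}_{+-}\,\Y_\bt(a,1)b=e^{L(-1)}\Y_\bt(b;e^{\pi i},e^{-\pi i})a,
\qquad \theta=e^{2\pi i(L^L(0)-L^R(0))}.
\end{equation}
An {\it algebra} $(F,\mu,\iota)$ has an associative product $\mu:F\bt F\to F$
and an injective unit $\iota:V\to F$. It is {\it commutative} if
$\mu\mathcal{R}_{+-}=\mu$. We write $\one$ also for $\iota(\one)$.

\subsection{Conformal full field algebras}

A conformal full field algebra over $V$ \cite{HK2} is a bigraded space $F$
with an embedding $\iota:V\to F$ and correlation maps
$m_n(u_1,\dots,u_n;z_1,\dots,z_n)\in\overline{F}$. These are smooth functions
of distinct points $z_i\in\C$, and are symmetric in the pairs $(u_i,z_i)$. The
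full vertex operator is $\BY(u,z)w=m_2(u,w;z,0)$. One has
$m_1(u;z)=e^{zL^L(-1)+\bar zL^R(-1)}u$. The convergence axiom includes the two
cases
\begin{gather}
m_n(u_1,\dots,u_n;z_1,\dots,z_n)=\BY(u_1,z_1)\,m_{n-1}(u_2,\dots,u_n;z_2,\dots,z_n),
\label{prod}\\
m_n(u_1,\dots,u_n;z_1+t,\dots,z_n+t)=e^{tL(-1)}m_n(u_1,\dots,u_n;z_1,\dots,z_n),
\label{trans}
\end{gather}
where $|z_1|>|z_i|$ for all $i>1$ in (\ref{prod}), and $t$ is real in
(\ref{trans}). The other axioms enter only through the following result
\cite[Theorem 2.11]{HK2}.

\begin{thm}\label{hk}
Giving a conformal full field algebra over $V$ is equivalent to giving a
$V$-module $F$, an injective module map $\iota:V\to F$ and an intertwining
operator $\Y$ of type $\binom{F}{F\,F}$ with these properties:
\begin{enumerate}
\item $\Y(\one,x)=I$ and $\lim_{x\to0}\Y(u,x)\one=u$;
\item $\Y(u,1)w=e^{L(-1)}\Y(w;e^{\pi i},e^{-\pi i})u$;
\item $\theta_F=I$;
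\item for all $a,b,c\in F$ and $w'\in F'$, the function
\begin{align*}
D(a,b,c,w')={}&\langle w',\Y(a;z_1,\zeta_1)\Y(b;z_2,\zeta_2)c\rangle\\
&-\langle w',\Y(\Y(a;z_1-z_2,\zeta_1-\zeta_2)b;z_2,\zeta_2)c\rangle
\end{align*}
vanishes for $|z_1|>|z_2|>|z_1-z_2|>0$ and
$|\zeta_1|>|\zeta_2|>|\zeta_1-\zeta_2|>0$, the branches being continued from
positive real arguments.
\end{enumerate}
The two descriptions are related by $\BY(u,z)=\Y(u;z,\bar z)$.
\end{thm}

\begin{thm}\label{alg}
The category of conformal full field algebras over $V$ is isomorphic to the
category of commutative algebras $F$ in $(\CV,\mathcal{R}_{+-})$ with
$\theta_F=I$.
\end{thm}

\pf
By (a), the formula $\Y=\mu\circ\Y_\bt$ matches intertwining operators $\Y$
with morphisms $\mu:F\bt F\to F$. We compare the axioms. Property 3 is the
condition on the twist. By (\ref{braid}), property 2 is commutativity.

By (b), the left unit axiom says that $\Y(\iota v,x)=Y_F(v,x)$ for $v\in V$.
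The Jacobi identity determines an intertwining operator of type
$\binom{F}{V\,F}$ from its value at $\one$. So this axiom is equivalent to
$\Y(\one,x)=I$. Together with property 2, it gives
$\Y(u,x)\iota v=e^{xL(-1)}Y_F(v,-x)u$. This is the right unit axiom, and for
$v=\one$ it gives the second half of property 1.

By (d), the equality $\mu(I\bt\mu)=\mu(\mu\bt I)\mathcal{A}$ says that all the
functions $D(a,b,c,w')$ vanish at the point $p$ given by $z_i=\zeta_i=r_i$.
These functions are analytic, by (c) applied to the left and right factors. By
(\ref{der}), the derivatives $\partial_{z_1}$ and $\partial_{z_2}$ act on
$D(a,b,c,w')$ by applying $L^L(-1)$ to $a$ and to $b$, respectively. The same
holds for $\partial_{\zeta_1}$, $\partial_{\zeta_2}$ and $L^R(-1)$. Thus if
all the functions vanish at $p$, then so do all their derivatives. The region
in property 4 is connected, so this property is equivalent to the
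associativity of $\mu$.

Finally, $\BY$ determines every $m_n$ by (\ref{prod}), symmetry and
continuity. Hence on both sides the morphisms are the $V$-module maps
compatible with $\iota$ and $\Y$.
\epf

\section{Invariant bilinear forms}

In this section, $F$ is a conformal full field algebra over $V$. We show that
its invariant bilinear forms correspond to the module maps $F\to V$.

Following \cite{K}, we call a bilinear form on $F$ {\it invariant} if, for all
$a,b,c\in F$,
\begin{multline}\label{inv}
(a,\Y(b;x,\bar x)c)\\
=\big(\Y(e^{-xL^L(1)-\bar xL^R(1)}x^{-2L^L(0)}\bar x^{-2L^R(0)}b;\,
e^{\pi i}x^{-1},e^{-\pi i}\bar x^{-1})a,\ c\big).
\end{multline}
We call it {\it graded} if $L^L(0)$ and $L^R(0)$ are self-adjoint. A graded
form extends to pairings between $F$ and $\overline{F}$.

Suppose that the form is invariant. Taking for $b$ the two conformal vectors
gives
\begin{equation}\label{Ladj}
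(a,L^\bullet(n)c)=(-1)^n(L^\bullet(-n)a,c),
\end{equation}
so the form is graded. More generally, take $b=\iota v$ and $\bar x=x$. For
each mode $v_n$ of an element $v\in V$, we get
\begin{equation}\label{adj}
(a,v_nc)=(v_n^\dagger a,c),
\end{equation}
where $v_n^\dagger$ is a finite linear combination of modes which depends
neither on $F$ nor on the form. In particular, the radical of a symmetric
invariant form is a $V$-submodule.

We use the operators
\[
E=e^{L(1)},\qquad \sigma=e^{\pi i(L^L(0)-L^R(0))}.
\]
Since $L(1)$ is locally nilpotent, $E$ is an automorphism of the vector space
underlying each submodule of $F$. Since $\theta_F=I$, we have $\sigma^2=I$.
From the weights of $L^\bullet(1)$ and from (\ref{scale}),
\begin{equation}\label{sigma}
\sigma L(1)=-L(1)\sigma,\qquad \sigma\BY(u,z)\sigma=\BY(\sigma u,-z).
\end{equation}
Moreover, $\sigma$ preserves every graded form.

\begin{lemma}\label{atone}
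A graded form is invariant if and only if, for all $a,b,c\in F$,
\begin{equation}\label{inv1}
(a,\BY(b,1)c)=(\BY(E^{-1}b,-1)a,c).
\end{equation}
An invariant form satisfies
\begin{equation}\label{recover}
(u,w)=(\one,\BY(Eu,1)E^{-1}w).
\end{equation}
\end{lemma}

\pf
Equation (\ref{inv1}) is (\ref{inv}) at $x=\bar x=1$. Conversely, assume
(\ref{inv1}) and put $Q=x^{L^L(0)}\bar x^{L^R(0)}$. By (\ref{scale}),
\begin{align*}
(a,\Y(b;x,\bar x)c)&=(Qa,\BY(Q^{-1}b,1)Q^{-1}c)
=(Q^{-1}\BY(E^{-1}Q^{-1}b,-1)Qa,c)\\
&=(\Y(Q^{-1}E^{-1}Q^{-1}b;e^{\pi i}x^{-1},e^{-\pi i}\bar x^{-1})a,c).
\end{align*}
This is (\ref{inv}), because
$Q^{-1}E^{-1}Q^{-1}=e^{-xL^L(1)-\bar xL^R(1)}Q^{-2}$.

By (\ref{inv1}) and (\ref{Ladj}), the right side of (\ref{recover}) equals
\[
(\BY(u,-1)\one,E^{-1}w)=(e^{-L(-1)}u,E^{-1}w)=(u,w).
\]
\epf

Let $\lambda_V:V\to\C$ be the projection onto $V_{(0)}=\C\one$. It kills the
images of $L^\bullet(-1)$ and $L^\bullet(0)$, for reasons of weight. It also
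kills the image of $L^\bullet(1)$. Indeed, $V\cong V'$ identifies $\one$ with
a nonzero multiple of $\lambda_V$, and $L^\bullet(-1)\one=0$. For
$\epsilon\in\Hom_V(F,V)$, we define
\begin{equation}\label{def}
\lambda=\lambda_V\circ\epsilon,\qquad
(u,w)_\epsilon=\lambda\big(\BY(Eu,1)E^{-1}w\big).
\end{equation}
The functional $\lambda$ is supported in weight $(0,0)$, so it extends to
$\overline{F}$. It satisfies
\begin{equation}\label{lam}
\lambda\sigma=\lambda,\qquad \lambda L^\bullet(n)=0\quad(n=-1,0,1).
\end{equation}
In particular $(\one,w)_\epsilon=\lambda(E^{-1}w)=\lambda(w)$.

\begin{prop}\label{key}
The form $(\cdot,\cdot)_\epsilon$ is symmetric and invariant.
\end{prop}

\pf
We omit the subscript $\epsilon$. Applying $\lambda$ to (\ref{ward}) gives
\[
\lambda\big(\BY((L^\bullet(0)+L^\bullet(1))u,1)w\big)
=\lambda\big(\BY(u,1)(L^\bullet(0)-L^\bullet(1))w\big).
\]
Since $E^{\pm1}L^\bullet(0)=(L^\bullet(0)\pm L^\bullet(1))E^{\pm1}$, this says
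that the form is graded.

Next we compute the three-point function
\[
T(a,b,c)=\lambda\big(m_3(a,b,c;1,\half,0)\big)
=\sum_h\lambda\big(\BY(a,1)P_h\BY(b,\half)c\big).
\]
By (\ref{def}), it equals $\sum_h(E^{-1}a,EP_h\BY(b,\half)c)$. This is the
value at $t=1$ of the power series $(E^{-1}a,e^{tL(1)}\Y(b,\half)c)$. By
(\ref{conj}), that series is the Taylor series at $t=0$ of
\[
\Big(E^{-1}a,\ \Y\Big(e^{t(1-t/2)L(1)}(1-t/2)^{-2L(0)}b,\frac1{2-t}\Big)
e^{tL(1)}c\Big).
\]
As the form is graded, this function is a finite sum of polynomials in $t$
times powers of $1-t/2$. So it is holomorphic for $|t|<2$, and we may set
$t=1$. With the invertible operator $G=e^{L(1)/2}\,4^{L(0)}$, the result is
\begin{equation}\label{T}
T(a,b,c)=(E^{-1}a,\BY(Gb,1)Ec).
\end{equation}

Now we make the half-turn. Translation by $-1$ does not change
$\lambda\circ m_3$, by (\ref{trans}) and (\ref{lam}). Using the symmetry of
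$m_3$, and then (\ref{prod}) and (\ref{sigma}), we obtain
\[
T(a,b,c)=\lambda\big(m_3(c,b,a;-1,-\half,0)\big)=T(\sigma c,\sigma b,\sigma a).
\]
Insert (\ref{T}) on both sides. By (\ref{sigma}), we have
$E^{\pm1}\sigma=\sigma E^{\mp1}$ and $G\sigma=\sigma E^{-1}G$. Hence
\begin{align*}
(E^{-1}a,\BY(Gb,1)Ec)&=(\sigma Ec,\BY(\sigma E^{-1}Gb,1)\sigma E^{-1}a)\\
&=(Ec,\BY(E^{-1}Gb,-1)E^{-1}a).
\end{align*}
The vectors $E^{-1}a$, $Gb$ and $Ec$ are arbitrary. Therefore, for all
$a,b,c\in F$,
\[
(a,\BY(b,1)c)=(c,\BY(E^{-1}b,-1)a).
\]
For $b=\one$, this says that the form is symmetric. The same identity is then
(\ref{inv1}), and Lemma \ref{atone} applies.
\epf

\begin{thm}\label{forms}
The map $\epsilon\mapsto(\cdot,\cdot)_\epsilon$ is a bijection from
$\Hom_V(F,V)$ to the space of invariant bilinear forms on $F$.
\end{thm}

\pf
If $(\cdot,\cdot)_\epsilon=0$, then $\lambda=0$. So the image of $\epsilon$ is
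a submodule of $V$ not containing $\one$. It is zero because $V$ is simple.
This proves injectivity.

Proposition \ref{key}, applied to the algebra $V$ and its identity map, gives
a symmetric invariant form $(\cdot,\cdot)_V$ on $V$ with
$(\one,\cdot)_V=\lambda_V$. Its radical is a proper submodule, hence zero. Now
let $(\cdot,\cdot)$ be any invariant form on $F$. Both forms are graded, and
the weight spaces of $V$ are finite-dimensional. So $\iota$ has an adjoint
$\epsilon:F\to V$, defined by
\[
(a,\epsilon u)_V=(\iota a,u)\qquad(a\in V,\ u\in F).
\]
It is a module map, since (\ref{adj}) gives
\[
(a,\epsilon v_nu)_V=(\iota v_n^\dagger a,u)=(v_n^\dagger a,\epsilon u)_V
=(a,v_n\epsilon u)_V.
\]
Taking $a=\one$ in the definition of $\epsilon$ gives
$\lambda_V\circ\epsilon=(\one,\cdot)$. By (\ref{recover}), the given form is
$(\cdot,\cdot)_\epsilon$.
\epf

\section{Frobenius algebras in $\CV$}

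In this section, we show that $(\cdot,\cdot)_\epsilon$ is nondegenerate
exactly when $\epsilon$ is the counit of a Frobenius structure. Associativity
and unit isomorphisms are suppressed.

A {\it Frobenius algebra} is an algebra $(F,\mu,\iota)$ together with a
coalgebra structure $(\Delta,\epsilon)$ such that
\begin{equation}\label{frobrel}
(\mu\bt I)(I\bt\Delta)=\Delta\mu=(I\bt\mu)(\Delta\bt I).
\end{equation}
A morphism $\beta:F\bt F\to V$ is {\it nondegenerate} if there is a morphism
$\gamma:V\to F\bt F$ with
\begin{equation}\label{zig}
(\beta\bt I)(I\bt\gamma)=I=(I\bt\beta)(\gamma\bt I).
\end{equation}
We include a proof of the following known fact.

\begin{lemma}\label{frob}
Let $(F,\mu,\iota)$ be an algebra and let $\epsilon:F\to V$ be a morphism.
Then $\epsilon$ is the counit of a Frobenius structure on $F$ if and only if
$\beta=\epsilon\mu$ is nondegenerate. In that case the coproduct is unique.
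\end{lemma}

\pf
Given $\Delta$, the morphism $\gamma=\Delta\iota$ satisfies (\ref{zig}), by
(\ref{frobrel}) and the unit and counit axioms.

Assume (\ref{zig}). Then $f\mapsto f^\sharp=(I\bt\beta)(f\bt I)$ is a
bijection from $\Hom_V(X,Y\bt F)$ to $\Hom_V(X\bt F,Y)$, with inverse
$g\mapsto(g\bt I)(I\bt\gamma)$. Any Frobenius coproduct with counit $\epsilon$
satisfies $\Delta^\sharp=(I\bt\epsilon)\Delta\mu=\mu$, which proves
uniqueness.

For existence, define $\Delta$ by $\Delta^\sharp=\mu$. Under $\sharp$, the
three terms of (\ref{frobrel}) become
\[
\mu(I\bt\mu),\qquad \mu(\mu\bt I),\qquad \mu(I\bt\mu),
\]
where for the last one we use $\beta(\mu\bt I)=\beta(I\bt\mu)$. So
(\ref{frobrel}) holds. The morphisms $(\Delta\bt I)\Delta$ and
$(I\bt\Delta)\Delta$ become $\Delta\mu$ and $(I\bt\mu)(\Delta\bt I)$, so
$\Delta$ is coassociative. Finally,
$((\epsilon\bt I)\Delta)^\sharp=\beta=I^\sharp$ and
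$(I\bt\epsilon)\Delta=\Delta^\sharp(I\bt\iota)=I$.
\epf

\begin{prop}\label{nondeg}
Let $F$ be a conformal full field algebra over $V$ and let
$\epsilon\in\Hom_V(F,V)$. Then $\beta=\epsilon\mu$ is nondegenerate if and
only if $(\cdot,\cdot)_\epsilon$ is nondegenerate.
\end{prop}

\pf
By Theorem \ref{huang}, $F$ has a dual $F^*$. Under the natural bijection
$\Hom_V(X,F^*)\cong\Hom_V(X\bt F,V)$, the pairing $\beta$ corresponds to a
morphism $\varphi:F\to F^*$. By the uniqueness of duals, $\beta$ is
nondegenerate if and only if $\varphi$ is invertible. Duality is an
anti-equivalence, so $F$ and $F^*$ have the same finite length. It therefore
suffices to show that $\ker\varphi$ is the radical of
$(\cdot,\cdot)_\epsilon$.

Let $j:K\hookrightarrow F$ be a submodule. Then $\varphi j=0$ if and only if
$\beta(j\bt I)=0$. By (a), this means that $\epsilon\Y(k,x)w=0$ for all
$k\in K$ and $w\in F$. The coefficients of these series span a submodule of
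the simple module $V$, so they all vanish if and only if $\lambda_V$ kills
them all. For homogeneous $k$ and $w$, the series $\lambda(\Y(k,x)w)$ is a
monomial with coefficient
\[
\lambda(\BY(k,1)w)=(E^{-1}k,Ew)_\epsilon .
\]
Since $E^{-1}K=K$ and $EF=F$, we conclude that $\varphi j=0$ if and only if
$(K,F)_\epsilon=0$. Both $\ker\varphi$ and the radical are submodules, so they
coincide.
\epf

We can now prove Kong's theorem. The morphisms in the first category below are
the homomorphisms over $V$ preserving the forms. Those in the second are the
algebra morphisms preserving the counits.

\begin{thm}\label{main}
The following two categories are isomorphic:
\begin{enumerate}
\item conformal full field algebras over $V^L\otimes V^R$ equipped with a
nondegenerate invariant bilinear form;
\item commutative Frobenius algebras $F$ in $(\CV,\mathcal{R}_{+-})$ with
$\theta_F=I$.
\end{enumerate}
The form and the counit determine each other by {\rm(\ref{def})}.
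\end{thm}

\pf
Theorem \ref{alg} identifies the underlying algebras and their homomorphisms.
Fix such an algebra $F$. By Theorem \ref{forms}, its invariant forms
correspond bijectively to the morphisms $\epsilon:F\to V$. By Proposition
\ref{nondeg} and Lemma \ref{frob}, the nondegenerate forms correspond
bijectively to the Frobenius structures on $F$.

Let $f:F_1\to F_2$ be a homomorphism. It commutes with $E$ and $\BY$, so
$(fu,fw)_{\epsilon_2}=(u,w)_{\epsilon_2f}$. By Theorem \ref{forms}, $f$
preserves the forms if and only if $\epsilon_2f=\epsilon_1$.
\epf

\begin{rema}{\rm
The morphisms are left implicit in \cite{K}. One may also require a morphism
of Frobenius algebras to preserve the coproduct. Theorem \ref{main} then holds
with isometric isomorphisms as the morphisms of the first category. Indeed, an
algebra isomorphism preserving $\epsilon$ preserves $\Delta$, by the
uniqueness in Lemma \ref{frob}. Conversely, if $f:F_1\to F_2$ preserves all
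the structure maps, then it preserves $\beta$ and $\gamma$. By (\ref{zig}), it
has the inverse $(I\bt\beta_2)(I\bt f\bt I)(\gamma_1\bt I)$.}
\end{rema}

\end{document}
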